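\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[theorem]{Definition}
\newtheorem{exa}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\BOk}{BO\langle k+1\rangle}

\begin{document}
\title[Circle actions on highly connected manifolds]{Circle actions on highly connected manifolds with isolated fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Cayley plane is 7-connected, has a non-zero Pontryagin number, and admits a circle action with finitely many fixed points. We show that such manifolds exist in every connectivity $k$, in dimension polynomial in $k$. This follows from a count of the linear relations satisfied by fixed point data. Among the $2^L$ representations with distinct weights at most $L$, the number of independent relations is $3^{L/2+O(\sqrt L)}$, both for oriented manifolds and for $k$-connected manifolds. Every family with more members than this contains all the tangent representations of some non-bounding action on a $k$-connected manifold.
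\end{abstract}

\maketitle

\section{Introduction}

Circle actions with isolated fixed points are well understood when the dimension or the isotropy is small. The signs and weights that occur on oriented manifolds were described by Jang and by Jang and Musin in dimension 4 \cite{J1,JM}, and by Jang in dimension 6 \cite{J2}. Sinha showed that a semi-free action with isolated fixed points on a stably complex manifold is bordant to a union of products of 2-spheres \cite{Si}. In each case, the answer is given in terms of explicit models, such as spheres, projective spaces, and projective bundles. The general question of which signs and weights can occur is raised in \cite{J1}.

High connectivity restricts circle actions. Atiyah and Hirzebruch proved that the $\hat A$-genus of a connected spin manifold with a non-trivial circle action vanishes \cite{AH}. Using work of Hirzebruch and Slodowy \cite{HS}, Dessai proved that if the manifold is also $4r$-connected, then the first $r+1$ coefficients of its elliptic genus in the $\hat A$-cusp vanish \cite[Theorem 1.3]{D2}. Examples also become scarce. The planes $\CP^2$, $\mathbb{HP}^2$, and $\mathbb{OP}^2$ have signature 1 and admit actions with three fixed points, and Cayley plane bundles give further examples \cite{D1}. None of these is 8-connected. Products of spheres are as highly connected as we wish, but linear actions on them bound.

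This leaves the following question. If a circle action on a sufficiently connected closed manifold has only isolated fixed points, must it bound, or at least have vanishing Pontryagin numbers? To our knowledge, this was open for every connectivity $k\geq 8$. In this paper, we show that the answer is no for all $k$. All manifolds and actions are smooth, and $\log$ is the natural logarithm.

\begin{theorem}\label{t11}
Let $k\geq 2$, and let $L_k=\lceil 10^4k^2\log k\rceil$.
\begin{enumerate}
\item There is an effective circle action with finitely many fixed points on a closed $k$-connected manifold of dimension at most $2L_k$, which is not an equivariant oriented boundary.
\item There is an effective circle action with finitely many fixed points on a closed $k$-connected manifold of dimension at most $4L_k^2$, which has a non-zero Pontryagin number.
\end{enumerate}
\end{theorem}

For a positive integer $w$, let $\C_w$ be the representation in which $g\in S^1$ acts as $g^w$. For a finite multiset $A$ of positive integers, let $V_A=\bigoplus_{w\in A}\C_w$, regarded as an oriented real representation. Let $M$ be a compact oriented $S^1$-manifold with finitely many fixed points, all in its interior. If $p$ is a fixed point, then $T_pM\cong V_A$ for a unique multiset $A=A_p$, whose elements are the \textbf{weights} at $p$. The \textbf{sign} $\epsilon(p)$ is $+1$ if this isomorphism preserves orientation, and $-1$ if it does not. The \textbf{reduced fixed point data} of $M$ is the function
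\[
d_M(A)=\sum_{p\in M^{S^1},\ A_p=A}\epsilon(p).
\]
Thus $d_M=0$ exactly when the fixed points cancel in pairs. If $\A$ is a family of finite sets of positive integers and $A_p\in\A$ for every $p$, we say that $M$ \textbf{has weights in} $\A$, and we regard $d_M$ as a vector in $\Z^{\A}$.

Theorem \ref{t11} comes from the following count of the constraints on fixed point data.

\begin{theorem}\label{t12}
Let $k\geq 2$ and $L\geq 3$ be integers, and let
\[
R(k,L)=(2L)^{2k^2}\,e^{8\sqrt L}\,3^{L/2}.
\]
\begin{enumerate}
\item Let $\A$ be any family of subsets of $\{1,\dots,L\}$. There are at least $|\A|-R(k,L)$ closed oriented $k$-connected effective $S^1$-manifolds with weights in $\A$ whose reduced fixed point data are linearly independent. In particular, if $|\A|>R(k,L)$, then some such manifold is not an equivariant oriented boundary.
\item There are $3^{\lfloor (L-1)/2\rfloor}$ independent linear relations which hold for the reduced fixed point data of every closed oriented $S^1$-manifold whose weights form subsets of $\{1,\dots,L\}$. There is also a family $\mathcal{B}$ of $3^{\lfloor (L-1)/2\rfloor}$ such subsets with the property that $d_M=0$ for every closed oriented $M$ with weights in $\mathcal{B}$.
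\end{enumerate}
\end{theorem}

For fixed $k$, the number of independent relations is therefore $3^{L/2+O(\sqrt L)}$, whether or not we require $k$-connectedness. This is an exponentially small fraction of the number $2^L$ of subsets. It follows that all but an exponentially small proportion of the representations $V_A$ with $A\subset\{1,\dots,L\}$ occur, without cancelling, on a $k$-connected manifold.

Explicit examples are hard to find for the following reason. On a $k$-connected manifold, the sum $\sum_{w\in A_p}w^{2j}$ is independent of $p$ whenever $4j\leq k$ (Lemma \ref{l22}). Forming bundles does not help, because the fixed points in one fiber have the same horizontal weights, so the fiber must already have this property. The Cayley plane has it for $j=1$ because of triality.

\begin{exa}
The group $\mathrm{Spin}(8)\subset F_4$ fixes three points of $\mathbb{OP}^2$. The tangent space at each is the sum of two of the three 8-dimensional irreducible representations. For a suitable circle in $\mathrm{Spin}(8)$, these representations have weights
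\[
B_1=\{1,2,3,8\},\qquad B_2=\{2,3,4,7\},\qquad B_3=\{1,4,5,6\}.
\]
The three fixed points have weights $B_1\sqcup B_2$, $B_2\sqcup B_3$, and $B_1\sqcup B_3$. The sum of the squares is $156$ at each of them, but the sums of the fourth powers are $6948$, $4932$, and $6372$. Hence no 8-connected manifold has these weights.
\end{exa}

More generally, suppose that $M$ is closed and $k$-connected with $d_M\neq 0$. By Theorem \ref{t21} with $\alpha=1$, two fixed points have different weights $A\neq B$. Then $A\sqcup(-A)$ and $B\sqcup(-B)$ solve the Prouhet--Tarry--Escott problem with size $\dim M$ and degree $2\lfloor k/4\rfloor+1$. The best known upper bounds for the size of a solution are quadratic in the degree; see \cite{BI,CMY}. So the bound in Theorem \ref{t11}(1) cannot be lowered to $o(k^2)$ without progress on that problem.

In the proof, we start with representation disks and remove the isotropy groups from their boundaries, beginning with the largest. This induction goes back to Conner and Floyd \cite{CF}. It was used for circle bordism by Ossa \cite{O} and by Kosniowski and Yahia \cite{KY}, and Jang \cite{J2} removes the largest weight in a similar way, using connected sums with models. Here we use no closed models and do not compute the obstructions. We only bound the rank of the groups in which they lie, and find that there are far fewer obstructions than disks. The count resembles the pigeonhole argument for the Prouhet--Tarry--Escott problem in \cite{BI}. We finish by surgery on the free orbits, as Amann and Dessai do in \cite{AD}.

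The method has limits. It gives no useful bound on the number of fixed points, and it does not say which Pontryagin number is non-zero. In particular, we do not know whether the signature can be non-zero when $k\geq 8$.

Section \ref{s2} collects the results that we quote. Section \ref{s3} introduces the tangential structure that we use and the disks from which we start. Section \ref{s4} estimates the bordism groups of isotropy submanifolds and explains how to remove one isotropy group. Theorems \ref{t11} and \ref{t12} are proved in Section \ref{s5}.

\section{Background}\label{s2}

For an $S^1$-space $U$, we write $U_{S^1}=U\times_{S^1}S^\infty$ and $H^*_{S^1}(U)=H^*(U_{S^1})$. An equivariant vector bundle $\xi$ over $U$ gives a vector bundle $\xi_{S^1}$ over $U_{S^1}$. Let $u\in H^2(\CP^\infty)$ be the Euler class of $(\C_1)_{S^1}$. For a multiset $A$, let $\Pi(A)$ be the product of its elements.

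\begin{theorem}[Localization formula \cite{AB,BV}]\label{t21}
Let $M$ be a closed oriented $2n$-dimensional $S^1$-manifold with finitely many fixed points. For $\alpha\in H^*_{S^1}(M;\Q)$, the integral of $\alpha$ over the fiber of $M_{S^1}\to\CP^\infty$ is
\[
\int_M\alpha=\sum_{p\in M^{S^1}}\frac{\epsilon(p)\,\alpha|_p}{\Pi(A_p)\,u^n}.
\]
\end{theorem}

Let $s_j(\xi)\in H^{4j}$ be the polynomial in the Pontryagin classes of $\xi$ that corresponds to the power sum $\sum_ix_i^{2j}$. We give $s_j$ \textbf{degree} $2j$. For a polynomial $F\in\Q[s_1,s_2,\dots]$ and a multiset $A$, let $F(A)$ be the number obtained by substituting $\sum_{w\in A}w^{2j}$ for $s_j$. If $F$ is homogeneous of degree $D$, then Theorem \ref{t21} reads
\begin{equation}\label{e1}
\int_MF\big((TM)_{S^1}\big)=I_M(F)\,u^{D-n},\qquad\text{where}\quad I_M(F)=\sum_Ad_M(A)\frac{F(A)}{\Pi(A)}.
\end{equation}
Hence $I_M(F)=0$ if $D<n$. If $D=n$, then $I_M(F)$ is the characteristic number $F[M]$, a rational combination of Pontryagin numbers.

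\begin{lemma}\label{l22}
Let $M$ be a $k$-connected $S^1$-manifold with isolated fixed points. If $4j\leq k$, then $\sum_{w\in A_p}w^{2j}$ is the same at all fixed points $p$.
\end{lemma}

\begin{proof}
By the Serre spectral sequence, $H^{4j}_{S^1}(M;\Q)$ is spanned by $u^{2j}$. So $s_j((TM)_{S^1})$ has the same restriction to every fixed point.
\end{proof}

\begin{lemma}\label{l23}
Let $M$ be a closed oriented $S^1$-manifold with finitely many fixed points. If $M$ is an equivariant oriented boundary, then $d_M=0$.
\end{lemma}

\begin{proof}
In the bounding manifold, the fixed components that meet $M$ are arcs. The two ends of an arc have the same weights and opposite signs.
\end{proof}

We need the following description of 2-dimensional isotropy submanifolds. The orientability is \cite[Lemma 2.8]{J2}, and the rest follows from the classification of circle actions on oriented surfaces.

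\begin{lemma}[\cite{J2}]\label{l24}
Let $M$ be a closed oriented $S^1$-manifold, let $m\geq 2$, and let $S$ be a 2-dimensional component of $M^{\Z_m}$ that contains an isolated fixed point. Then $S$ is a 2-sphere. It contains exactly two fixed points, and they have opposite signs as fixed points of $S$.
\end{lemma}

Let $B\to BO$ be a fibration. A \textbf{$B$-manifold} is a manifold together with a lift of its stable tangent bundle to $B$. Let $\Omega_j^B$ be the bordism group of closed $j$-dimensional $B$-manifolds, and let $\Q^w$ be the local system on $B$ defined by the first Stiefel--Whitney class. The Pontryagin--Thom theorem, the rational stable Hurewicz theorem, and the Thom isomorphism give the following; see \cite{St}.

\begin{theorem}\label{t25}
The fundamental class defines an isomorphism $\Omega^B_j\otimes\Q\cong H_j(B;\Q^w)$.
\end{theorem}

Last, we recall surgery below the middle dimension.

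\begin{theorem}[{\cite[Corollary 1]{K}}]\label{t26}
Let $B$ be connected and of finite type, and let $X$ be a compact $B$-manifold of dimension $j\geq 4$. Finitely many surgeries in the interior of $X$ produce a $B$-manifold $X'$ for which the map $X'\to B$ is $\lfloor j/2\rfloor$-connected.
\end{theorem}

\section{$k$-structures and representation disks}\label{s3}

From now on, we fix $k\geq2$ and $L\geq 3$. Let $P$ be the $k$-th Postnikov stage of $BO$. The homotopy fiber of $BO\to P$ is the $k$-connected cover $\BOk$, and $\BOk\to BO$ is a principal fibration with fiber $\Omega P$.

\begin{Definition}\label{d31}
Let $V$ be an oriented real representation of $S^1$, and let $\xi$ be an equivariant real vector bundle over an $S^1$-manifold $U$. A \textbf{$k$-structure} on $\xi$, relative to $V$, is a lift to $\BOk$ of the map $U_{S^1}\to BO$ that classifies the stable bundle $(\xi-V)_{S^1}$. A $k$-structure on $U$ is a $k$-structure on $TU$.
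\end{Definition}

A $k$-structure orients $U$ and induces a $k$-structure on $\partial U$. As usual, the opposite structure $-U$ is defined so that the two ends of $U\times[0,1]$ are $U$ and $-U$. Manifolds can be glued along parts of their boundaries on which the structures are opposite. For integers $a_i$, we write $\sum a_iU_i$ for the disjoint union of $|a_i|$ copies of $U_i$ or of $-U_i$, according to the sign of $a_i$.

Suppose that $S^1$ acts freely on $U$, and let $X=U/S^1$. Then $U_{S^1}\simeq X$, and $TU$ descends to $TX\oplus\R$. Hence a free $S^1$-manifold with a $k$-structure is the same thing as a $B_V$-manifold $X$, where
\begin{equation}\label{e2}
B_V=\BOk\times\CP^\infty\longrightarrow BO
\end{equation}
classifies the sum of the universal bundle $\gamma$ and $V_{S^1}$.

\begin{Definition}
A non-empty family $\A$ of non-empty subsets of $\{1,\dots,L\}$ is \textbf{balanced} if, for each integer $j$ with $0\leq j\leq k/2$, the sum $\sum_{w\in A}w^j$ is the same for all $A\in\A$.
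\end{Definition}

The members of a balanced family have the same number $n$ of elements. Given such a family, we choose one member $A_0$ and take all $k$-structures relative to $V=V_{A_0}$.

\begin{Definition}
Let $\A$ be balanced. A compact $2n$-dimensional $S^1$-manifold $U$ with a $k$-structure is \textbf{admissible} if, for every $x\in U$ with isotropy group $H$, there is an $A\in\A$ such that $T_xU\cong V_A$ as real $H$-representations. It has \textbf{level} $m$ if every isotropy group on $\partial U$ has order at most $m$. In particular, level $0$ means that $U$ is closed.
\end{Definition}

\begin{lemma}\label{l34}
Let $U$ be admissible.
\begin{enumerate}
\item The fixed points of $U$ are isolated and interior, and $U$ has weights in $\A$.
\item Each component of $U^{\Z_m}$ has dimension $2\,|\{w\in A: m\mid w\}|$ for some $A\in\A$. This dimension is at most $2L/m$.
\item The manifold $U$ has level $L$.
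\end{enumerate}
\end{lemma}

\begin{proof}
The representations $V_A$ have no trivial summand, which gives (1). If $\Z_m$ fixes $x$, then $T_xU\cong V_A$ as $\Z_m$-representations, which gives (2). If the isotropy group of $x$ is $\Z_m$, then $U^{\Z_m}$ contains the orbit of $x$ and has positive dimension there. So $m\leq L$ by (2), and (3) follows.
\end{proof}

\begin{exa}[The disks $D(V_A)$]\label{e35}
Let $\A$ be balanced and let $A\in\A$. The unit disk $D(V_A)$ admits a $k$-structure. To see this, let $K=\lfloor k/2\rfloor$. We have $D(V_A)_{S^1}\simeq\CP^\infty$, and the Chern character of $(V_A-V_{A_0})_{S^1}$ is
\[
\sum_{j\geq0}\Big(\sum_{w\in A}w^j-\sum_{w\in A_0}w^j\Big)\frac{u^j}{j!},
\]
which vanishes on $\CP^K$. The complex $K$-theory of $\CP^K$ is torsion-free, so the stable bundle is trivial on $\CP^K$. Its classifying map therefore factors, up to homotopy, through the $k$-connected complex $\CP^\infty/\CP^K$, and so it lifts to $\BOk$.

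With any such lift, $D(V_A)$ is admissible. Its reduced fixed point data is, up to sign, the basis vector of $\Z^\A$ indexed by $A$.
\end{exa}

\section{Bordism of isotropy submanifolds}\label{s4}

We first count the representations of $\Z_m$ that can occur.

\begin{lemma}\label{l41}
Let $1\leq m\leq L$. As $A$ runs over the subsets of $\{1,\dots,L\}$, the restrictions of $V_A$ to $\Z_m$ fall into at most $2\cdot3^{L/2}$ isomorphism classes of real representations.
\end{lemma}

\begin{proof}
For $0\leq r\leq m/2$, let $S_r$ be the set of $w\in\{1,\dots,L\}$ with $w\equiv\pm r \pmod m$. These sets partition $\{1,\dots,L\}$. The restriction of $V_A$ is determined by the numbers $|A\cap S_r|$, so there are at most $\prod_r(1+|S_r|)$ classes.

If $0<r<m/2$, then $S_r$ contains $r$ and $m-r$. Hence $|S_r|\geq2$, and so $1+|S_r|\leq3^{|S_r|/2}$. There are at most two other values of $r$, and for them $1+|S_r|\leq\frac{2}{\sqrt3}\,3^{|S_r|/2}$. The product is thus at most $\frac43\cdot 3^{L/2}$.
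\end{proof}

\begin{Definition}
Let $W$ be an orthogonal representation of $\Z_m$ with no trivial summand; if $m=1$, then $W=0$. A \textbf{$W$-stratum} consists of
\begin{enumerate}
\item a compact $S^1$-manifold $Y$ all of whose isotropy groups equal $\Z_m$,
\item an equivariant Euclidean vector bundle $\nu$ over $Y$ whose fibers are isomorphic to $W$ as $\Z_m$-representations, and
\item a $k$-structure on $TY\oplus\nu$.
\end{enumerate}
Let $\Omega_j(W)$ be the bordism group of closed $W$-strata with $\dim Y=j$.
\end{Definition}

For each $W$, this group has small rank. The bound is uniform in $m$, because as $m$ grows, the normal bundle has more summands but the stratum has smaller dimension.

\begin{lemma}\label{l43}
Let $1\leq m\leq L$ and $j\leq 2L/m$. Then $\dim_\Q\big(\Omega_j(W)\otimes\Q\big)\leq4^ke^{8\sqrt L}$.
\end{lemma}

\begin{proof}
First, we write $\Omega_j(W)$ as an ordinary bordism group. Let $C$ be the group of $\Z_m$-equivariant isometries of $W$. It is a product of at most $(m-1)/2$ unitary groups and at most one orthogonal group. The latter belongs to the sign representation when $m$ is even. The action on $W$ is a homomorphism from $\Z_m$ to the center of $C$, and we let $\Gamma=(S^1\times C)/\Z_m$, with $\Z_m$ embedded antidiagonally.

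Given $(Y,\nu)$, let $\mathcal F$ be the space of $\Z_m$-equivariant isometries from $W$ to the fibers of $\nu$. The groups $S^1$ and $C$ act on $\mathcal F$, and they make it a principal $\Gamma$-bundle over $X=Y/S^1$. Conversely, a principal $\Gamma$-bundle $\mathcal F\to X$ gives $Y=\mathcal F/C$ and $\nu=\mathcal F\times_CW$. So the pair $(Y,\nu)$ amounts to a $(j-1)$-manifold $X$ with a map to $B\Gamma$. Together with the stable tangent bundle of $X$, this gives a map
\[
X\longrightarrow B:=BO\times B\Gamma .
\]
Let $E=BO\times BS^1\times BC$, and let $q\colon E\to B$ be the natural fiber bundle with fiber $B\Z_m$. Then $Y_{S^1}\simeq X\times_BE$. The bundle $TY$ is the pullback of $TX\oplus\R$, the bundle $\nu_{S^1}$ is pulled back from $BC$, and $V_{S^1}$ is pulled back from $BS^1$. Hence $(TY\oplus\nu-V)_{S^1}$ is pulled back from a map $\tau\colon E\to BO$ that does not depend on $(Y,\nu)$.

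Let $B'\to B$ be the fibration whose fiber over $b$ is the space of lifts of $\tau|_{q^{-1}(b)}$ to $\BOk$. By the exponential law, $k$-structures on $TY\oplus\nu$ correspond to lifts of $X\to B$ to $B'$. The same holds for manifolds with boundary. Therefore $\Omega_j(W)=\Omega^{B'}_{j-1}$, and Theorem \ref{t25} gives
\[
\Omega_j(W)\otimes\Q\cong H_{j-1}(B';\Q^w).
\]

Second, we bound the homology of the fiber $\Phi$ of $B'\to B$. If $\Phi$ is empty, there is nothing to prove. Otherwise $\Phi$ is homotopy equivalent to the group-like $H$-space $\mathrm{Map}(B\Z_m,\Omega P)$. By the Postnikov tower of $\Omega P$, the group $\pi_i(\Phi)$ has a finite filtration whose quotients are subquotients of
\[
H^s\big(B\Z_m;\pi_{s+i}(O)\big),\qquad s\geq 0,\quad s+i\leq k-1.
\]
The group $\pi_s(O)$ is $\Z$ if $s\equiv3\pmod4$, and otherwise has order at most $2$. Also $H^s(B\Z_m;\Z)=0$ for odd $s$, and $H^s(B\Z_m;\Z_2)$ has order at most $2$. Hence $|\pi_0(\Phi)|\leq2^k$.

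The groups with $s>0$ are finite. So each component of $\Phi$ has the rational homotopy groups of $\Omega P$, and its rational cohomology is an exterior algebra on $\lfloor k/4\rfloor$ generators. We conclude that
\begin{equation}\label{e3}
\dim_\Q H_*(\Phi;\Q)\leq4^k.
\end{equation}

Third, we bound the homology of the base. The universal cover of $B$ is the finite cover $\widetilde B=BSO\times B\Gamma^0$, where $\Gamma^0$ is the identity component. Its rational cohomology is that of $BSO\times BS^1\times BC^0$, a polynomial ring on generators of even degree. In any one degree, there is at most one generator from each of $BSO$, $BS^1$, and the unitary groups, and there are at most two from the special orthogonal group. So there are at most $m+3$ generators in each degree. For any $\delta>0$, comparison with the Poincar\'e series gives
\[
\sum_{i\leq L/m}\dim H_{2i}(\widetilde B;\Q)\leq e^{\delta L/m}\prod_{i\geq1}(1-e^{-i\delta})^{-(m+3)}\leq\exp\Big(\frac{\delta L}{m}+\frac{(m+3)\pi^2}{6\delta}\Big).
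\]
Here we used
\[
-\sum_{i\geq1}\log(1-e^{-i\delta})=\sum_{r\geq1}\frac1{r(e^{r\delta}-1)}\leq\frac{\pi^2}{6\delta}.
\]
Take $\delta=m/\sqrt L$. Since $m+3\leq4m$, the exponent is at most $(1+2\pi^2/3)\sqrt L<8\sqrt L$. Thus
\begin{equation}\label{e4}
\sum_{i\leq2L/m}\dim H_i(\widetilde B;\Q)\leq e^{8\sqrt L}.
\end{equation}

Finally, let $\widetilde B'$ be the pullback of $B'$ to $\widetilde B$. It is a finite cover of $B'$ on which $\Q^w$ is trivial. By the transfer, $H_{j-1}(\widetilde B';\Q)$ maps onto $H_{j-1}(B';\Q^w)$. The fibration $\Phi\to\widetilde B'\to\widetilde B$ has a simply connected base. The lemma follows from its Serre spectral sequence, together with \eqref{e3} and \eqref{e4}.
\end{proof}

We can now remove the largest isotropy group from the boundary. Let
\[
\rho=2\cdot4^k\,e^{8\sqrt L}\,3^{L/2}.
\]

\begin{lemma}\label{l44}
Let $\A$ be balanced and let $1\leq m\leq L$. There are an abelian group $G_m$ with $\dim_\Q(G_m\otimes\Q)\leq\rho$ and, for each admissible $U$ of level $m$, an element $\theta(U)\in G_m$, with the following properties.
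\begin{enumerate}
\item $\theta(\sum a_iU_i)=\sum a_i\theta(U_i)$.
\item If $\theta(U)=0$, then there is an admissible manifold $U'$ of level $m-1$ with $d_{U'}=d_U$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $A\in\A$, write the restriction of $V_A$ to $\Z_m$ as $\R^{2d}\oplus W$, where $W$ has no trivial summand. Then $2d=2n-\dim W\leq2L/m$. Let
\[
G_m=\bigoplus_W\Omega_{2n-\dim W-1}(W),
\]
where $W$ runs over the isomorphism classes that arise in this way with $d>0$. The bound on the rank follows from Lemmas \ref{l41} and \ref{l43}.

Let $U$ be admissible of level $m$. Let $Y=(\partial U)^{\Z_m}$, and let $\nu$ be its normal bundle in $\partial U$. Every isotropy group on $Y$ contains $\Z_m$ and has order at most $m$, so it equals $\Z_m$. By admissibility, each component of $Y$ has normal representation one of the above $W$, and has dimension $2n-\dim W-1$. The $k$-structure of $\partial U$ restricts to $TY\oplus\nu$. Hence $(Y,\nu)$ defines an element $\theta(U)\in G_m$. It is additive under disjoint union, and $\partial U\times[0,1]$ shows that $\theta(-U)=-\theta(U)$. This proves (1).

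Suppose that $\theta(U)=0$. Then there is a union $(Z,\nu_Z)$ of $W$-strata, for the above $W$, whose boundary is $-(Y,\nu)$. The disk bundle $D(\nu_Z)$ retracts equivariantly to $Z$, and so it has a $k$-structure. Identify $D(\nu)$ with an invariant tubular neighborhood of $Y$ in $\partial U$. Let
\[
U'=U\cup_{D(\nu)}D(\nu_Z),
\]
with the corners rounded. The two $k$-structures are opposite on $D(\nu)$, so they give a $k$-structure on $U'$.

A point of $D(\nu_Z)$ has isotropy group $H\subset\Z_m$. Its tangent representation is the restriction to $H$ of $\R^{2d}\oplus W$, and hence of some $V_A$ with $A\in\A$. So $U'$ is admissible. It has no new fixed points, and thus $d_{U'}=d_U$.

The boundary of $U'$ is the union of $\partial U\setminus\operatorname{int}D(\nu)$ and the sphere bundle $S(\nu_Z)$. The first part contains no point of $Y$, so its isotropy groups have order less than $m$. The same holds on the second part, because $W$ has no trivial summand. If $m=1$, then $Y=\partial U$ and $\nu_Z=0$, and both parts are empty. In all cases, $U'$ has level $m-1$.
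\end{proof}

For $m=L$, we can write down enough obstructions to see that Lemma \ref{l41} has the right exponent. The next lemma extends \cite[Lemma 4.2]{J2}, in the case of distinct weights, from dimension 6 to all dimensions.

Call $A\subset\{1,\dots,L\}$ \textbf{marked} if $L\in A$ and $L/2\notin A$. For a marked set, let
\[
t(A)=\big(|A\cap\{r,L-r\}|\big)_{0<r<L/2}\in\{0,1,2\}^{\lfloor(L-1)/2\rfloor},
\]
and let $h(A)$ be the number of $w\in A$ with $L/2<w<L$.

\begin{lemma}\label{l45}
Let $M$ be a closed oriented $S^1$-manifold with finitely many fixed points, whose weights form subsets of $\{1,\dots,L\}$. For each $t\in\{0,1,2\}^{\lfloor(L-1)/2\rfloor}$,
\[
\sum_{A\text{ marked},\ t(A)=t}(-1)^{h(A)}d_M(A)=0.
\]
\end{lemma}

\begin{proof}
Let $p$ be a fixed point with $A_p$ marked, and let $S$ be the component of $M^{\Z_L}$ through $p$. Exactly one weight at $p$ is divisible by $L$, so $\dim S=2$. By Lemma \ref{l24}, $S$ is a 2-sphere with exactly one other fixed point $p'$.

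Since $L/2\notin A_p$, the normal bundle of $S$ does not contain the sign representation of $\Z_L$. It therefore splits as $\bigoplus_{0<r<L/2}\nu_r$, where $\nu_r$ is a complex bundle on which $g\in\Z_L$ acts as $g^r$. The rank of $\nu_r$ is $|A_p\cap\{r,L-r\}|$. Reading the same splitting at $p'$, we see that $A_{p'}$ is marked and that $t(A_{p'})=t(A_p)$.

Orient $S$ so that its orientation and the complex orientation of $\bigoplus\nu_r$ give that of $M$. At a fixed point, the complex structure of $\nu_r$ agrees with that of $\C_r$ and is conjugate to that of $\C_{L-r}$. Hence the sign of $p$ as a fixed point of $S$ is $(-1)^{h(A_p)}\epsilon(p)$, and similarly for $p'$. These two signs are opposite. So the fixed points that contribute to the sum cancel in pairs.
\end{proof}

\section{Proof of main results}\label{s5}

We begin by applying Lemma \ref{l44} to all the disks at once.

\begin{pro}\label{p51}
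Let $\A$ be balanced. There are at least $|\A|-L\rho$ closed admissible manifolds whose reduced fixed point data are linearly independent.
\end{pro}

\begin{proof}
We show by descending induction on $m=L,\dots,0$ that there are at least $|\A|-(L-m)\rho$ admissible manifolds of level $m$ with linearly independent data. For $m=L$, take the disks of Example \ref{e35} and use Lemma \ref{l34}.

Suppose that $U_1,\dots,U_b$ have level $m\geq1$ and independent data. The homomorphism
\[
\Z^b\longrightarrow G_m,\qquad(a_1,\dots,a_b)\longmapsto\sum a_i\theta(U_i),
\]
has a kernel of rank at least $b-\rho$. Choose a basis of the kernel. For each basis vector $(a_i)$, Lemma \ref{l44} turns $\sum a_iU_i$ into an admissible manifold of level $m-1$ with data $\sum a_id_{U_i}$. These data are linearly independent, since the $d_{U_i}$ are.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t12}}]
We first prove (1). Call a set $A\subset\{1,\dots,L\}$ \textbf{thin} if, for some $m$ with $2\leq m\leq L$, at most $k+1$ of its elements are not divisible by $m$. There are at most $L\,2^{L/2}(L+1)^{k+1}$ thin sets. We discard them from $\A$.

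Let $K=\lfloor k/2\rfloor$. Sort the remaining sets according to the sums $\sum_{w\in A}w^j$ for $0\leq j\leq K$. The $j$-th sum is an integer between $0$ and $L^{j+1}$. So we obtain at most
\[
(L+1)^{(K+1)(K+2)/2}\leq(L+1)^{k^2}
\]
balanced families. Apply Proposition \ref{p51} to each of them. Data coming from different families have disjoint supports. Hence we get closed manifolds with linearly independent data, and their number falls short of $|\A|$ by at most
\begin{align*}
L\,2^{L/2}(L+1)^{k+1}+(L+1)^{k^2}L\rho
&\leq\big((2L)^{k+2}+(2L)^{k^2+k+1}\big)e^{8\sqrt L}\,3^{L/2}\\
&\leq R(k,L).
\end{align*}
The last step holds because $k+2$ and $k^2+k+1$ are both at most $2k^2-1$.

Let $N$ be one of these manifolds. Its family contains no thin set. By Lemma \ref{l34}, we have $\dim N\geq2k+4$, and $N^{\Z_m}$ has codimension at least $2k+4$ for every $m\geq2$. By Lemma \ref{l52} below, we can replace $N$ by a $k$-connected manifold with an effective action and with the same fixed points, weights, and signs. The last sentence of (1) follows from Lemma \ref{l23}.

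Next, we prove (2). Every $t\in\{0,1,2\}^{\lfloor(L-1)/2\rfloor}$ equals $t(A)$ for some marked set $A$. So the relations of Lemma \ref{l45} are non-zero. They have disjoint supports, and hence they are independent. Let $\mathcal B$ contain one marked set for each value of $t$. If $M$ has weights in $\mathcal B$, then each relation has a single term, and $d_M=0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t11}}]
Let $L=L_k$. Since $L>27000$, we have $8\sqrt L<0.05L$. Since $2L\leq4\cdot10^4k^3$, we have $\log(2L)\leq19\log k$, and so $2k^2\log(2L)\leq0.004L$. Therefore
\[
8\sqrt L+2k^2\log(2L)<0.14L<L\log(2/\sqrt3).
\]
This says that $R(k,L)<2^L$. Part (1) follows from Theorem \ref{t12}, applied to the family of all subsets of $\{1,\dots,L\}$.

For (2), we return to the proof of Theorem \ref{t12}, before the use of Lemma \ref{l52}. It gives a closed manifold $N$ of dimension $2n$, with a $k$-structure relative to some $V$, such that
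\begin{itemize}
\item $k+2\leq n\leq L$, and the weights at each fixed point form an $n$-element subset of $\{1,\dots,L\}$;
\item $N^{\Z_m}$ has codimension greater than $k$ for every $m\geq2$;
\item $d_N\neq0$.
\end{itemize}

We claim that the functional $I_N$ of \eqref{e1} is non-zero in some degree at most $2Ln$. Choose $A_1$ with $d_N(A_1)\neq0$. The numbers $1^2,\dots,L^2$ are distinct and non-zero. By the Vandermonde determinant, for each $w\in\{1,\dots,L\}$ there is a linear combination $F_w$ of $s_1,\dots,s_L$ with the following property: for $A\subset\{1,\dots,L\}$, the number $F_w(A)$ is $1$ if $w\in A$ and is $0$ otherwise. Among the $n$-element subsets, $\prod_{w\in A_1}F_w$ is non-zero only at $A_1$. So
\[
I_N\Big(\prod_{w\in A_1}F_w\Big)=\frac{d_N(A_1)}{\Pi(A_1)}\neq0.
\]
This polynomial has degree at most $2Ln$, and the claim follows.

Let $D$ be the least degree of a homogeneous polynomial $F$ with $I_N(F)\neq0$, and fix such an $F$. By \eqref{e1} and the claim, $n\leq D\leq2Ln$. We shall construct a closed manifold $M$ of dimension $2D$ with $F[M]\neq0$. If $D=n$, take $M=N$.

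Suppose that $c=D-n$ is positive. We add $c$ weights equal to $1$ at every fixed point, as in the division by an Euler class in \cite{CF,Si}. Let $U=N\times D(\C_1^c)$, with the $k$-structure relative to $V'=V\oplus\C_1^c$ induced by that of $N$. The action on $\partial U$ is free. By \eqref{e2}, its orbit space
\[
X=N\times_{S^1}S^{2c-1}
\]
is a closed $B_{V'}$-manifold of dimension $2D-2$. It is the restriction of the bundle $N_{S^1}\to\CP^\infty$ to $\CP^{c-1}$.

The ring $H^*(B_{V'};\Q)$ is generated by $u$ and the Pontryagin classes of $\gamma$, and $\gamma$ pulls back to $(TN-V)_{S^1}$ on $X$. Hence a class in $H^{2D-2}(B_{V'};\Q)$ pulls back to a linear combination of classes $u^iG((TN)_{S^1})$, where $i\geq0$ and $G$ is homogeneous of degree $D-1-i$. By the choice of $D$, we have $I_N(G)=0$. Integrating first over the fiber $N$ and using \eqref{e1}, we see that all these classes vanish on $[X]$.

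By Theorem \ref{t25}, some positive multiple $aX$ bounds a $B_{V'}$-manifold. The circle bundle over it is a free $S^1$-manifold with a $k$-structure. Gluing it to $aU$, we obtain a closed manifold $M$ of dimension $2D$ with a $k$-structure.

The fixed points of $M$ are those of $aN$, with $c$ extra weights equal to $1$. These extra weights do not change the product of the weights, and they add $c$ to each power sum. So \eqref{e1} gives
\[
F[M]=\pm a\,I_N\big(F(s_1+c,s_2+c,\dots)\big)=\pm a\,I_N(F)\neq0.
\]
The second equality holds because $F(s_1+c,s_2+c,\dots)-F$ has degree less than $D$.

In both cases, $M^{\Z_m}$ has codimension greater than $k$ for every $m\geq2$, and $2k+4\leq\dim M\leq4L^2$. Lemma \ref{l52} replaces $M$ by a $k$-connected manifold with an effective action and the same fixed points, weights, and signs. By \eqref{e1}, the number $F[M]$ does not change. Hence some Pontryagin number of the new manifold is non-zero.
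\end{proof}

It remains to justify the passage from a $k$-structure to a $k$-connected manifold.

\begin{lemma}\label{l52}
Let $M$ be a closed $S^1$-manifold of dimension $2n\geq2k+4$ with a $k$-structure. Suppose that $M^{\Z_m}$ has codimension greater than $k$ for every $m\geq2$. Let $\Sigma$ be the set of points with non-trivial isotropy group. Then there is a closed oriented $k$-connected $S^1$-manifold $M'$ which agrees with $M$ on an invariant neighborhood of $\Sigma$, and on which the action is free outside $\Sigma$.
\end{lemma}

\begin{proof}
There are finitely many isotropy groups, so $\Sigma$ is a finite union of closed submanifolds of codimension greater than $k$. The set $M\setminus\Sigma$ is equivariantly diffeomorphic to the interior of a compact free $S^1$-manifold, obtained by successively removing tubular neighborhoods of the orbit types; see \cite{Ja}. So it contains a compact invariant submanifold $M_0$ of codimension $0$ whose complement in $M\setminus\Sigma$ is an open collar.

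By \eqref{e2}, $X=M_0/S^1$ is a compact $B_V$-manifold of dimension $2n-1$. We have $k+1\leq n-1$. By Theorem \ref{t26}, there is a $B_V$-manifold $X'$ with the same boundary for which $X'\to B_V$ is $(k+1)$-connected.

Let $M_0'\to X'$ be the circle bundle classified by $X'\to\CP^\infty$. Pulling back to the circle bundles, we get a $(k+1)$-connected map $M_0'\to\BOk\times S^\infty$. The target is $k$-connected, and hence so is $M_0'$. Let
\[
M'=(M\setminus\operatorname{int}M_0)\cup M_0'.
\]
This is a closed oriented $S^1$-manifold. It agrees with $M$ near $\Sigma$, and the action on it is free outside $\Sigma$.

The set $M'\setminus\Sigma$ deformation retracts to $M_0'$, so it is $k$-connected. By general position, every map $S^j\to M'$ with $j\leq k$ is homotopic to one that misses $\Sigma$. Therefore $M'$ is $k$-connected.
\end{proof}

\end{document}
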